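# Circles and sticks from Ptolemy to Kepler

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many parts are needed to reproduce a Keplerian motion within $\delta$. With epicycles the number is of order $\log(1/\delta)$, whatever their velocities and even if only the longitudes are to be saved. With jointed sticks, as used by Ptolemy, it is of order $\log\log(1/\delta)$.

## I. Ptolemy and Copernicus

Classical astronomy had two ways of building a nonuniform motion out of uniform ones. Copernicus placed circles upon circles, adding one Fourier harmonic at a time. Ptolemy also used rotating and sliding sticks, which generate infinitely many harmonics at once.

Gallavotti [1] analyzes this contrast. He observes that the second method appears to need fewer parts for the same accuracy, and that saving the longitudes is a different task from saving the distances. His comparison with Kepler's laws concerns the lowest orders in the eccentricity: the equant is correct to first order. With an unequal division of the eccentricity it gives the longitude to second order [2]; see also [3]. Here we carry the comparison to arbitrary accuracy, at any fixed eccentricity, for the best possible models of each kind.

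The Keplerian motion with eccentricity $\varepsilon\in(0,1)$, period $2\pi$ and major semiaxis $1$ is

$$z=\cos E-\varepsilon+i\sqrt{1-\varepsilon^2}\,\sin E,\qquad t=E-\varepsilon\sin E,\tag{1}$$

and its longitude is $\theta=\arg z$. A motion $Z(t)$ *saves the position* within $\delta$ if $|Z-z|\le\delta$ for all real $t$. It *saves the longitude* within $\delta$ if $Z\ne0$ and $|\arg(Z/z)|\le\delta$ for all real $t$.

A model with $n$ *circles* is a sum

$$Z(t)=\sum_{j=1}^n c_je^{i\lambda_jt},\qquad c_j\in\mathbb C,\quad\lambda_j\in\mathbb R.\tag{2}$$

The circles are *consecutive* if the $\lambda_j$ are consecutive integers.

A *mechanism of size $N$* has at most $N$ joints, which are points of the plane, and at most $N$ constraints. Some joints are *driven*: they move as $b+re^{i\nu t}$, with $b,r\in\mathbb C$ and an integer gear ratio $|\nu|\le2^N$. They are fixed points if $r=0$ and cranks otherwise. The remaining joints are *free*.

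A constraint is either a *stick*, which prescribes the distance of two joints, or a *slider*, which keeps three joints aligned. Lengths are arbitrary and sticks may cross. The motion must be continuous and $2\pi$-periodic. It must also be *regular*: at every time the Jacobian of the constraints with respect to the free joints is injective. One of the joints is the planet $Z$. The equant, for instance, uses one crank, one stick and one slider.

Two constants enter the answer. Set

$$\beta=\frac{\varepsilon}{1+\sqrt{1-\varepsilon^2}},\qquad \rho=\beta e^{\sqrt{1-\varepsilon^2}}=e^{-\sigma},\qquad \mu=\frac\pi2\,\frac{K(\sqrt{1-\rho^2})}{K(\rho)},\tag{3}$$

where $K$ is the complete elliptic integral as a function of its modulus. The unit disk cut along $[0,\rho]$ is conformally equivalent to the annulus with radii $1$ and $e^\mu$, so $\mu>\sigma>0$.

Write $L=\log(1/\delta)$. Positive constants $c,C$ may depend on $\varepsilon$ and change from line to line.

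**Theorem.** *Fix $\varepsilon\in(0,1)$ and let $\delta\to0$.*

**(A)** *The least number of circles that save the position is $(2/\sigma+o(1))L$.*

**(B)** *The least number of consecutive circles that save the longitude is $L/\mu+O(1)$.*

**(C)** *Any circles that save the longitude, with arbitrary real velocities, number at least $cL$.*

**(D)** *A mechanism of size $C\log L$, with one crank and no sliders, saves the position.*

**(E)** *Any mechanism that saves the longitude has size at least $c\log L$.*

*In (D) and (E) the constants are absolute once $\delta<\delta_0(\varepsilon)$.*

Thus *sticks are exponentially more economical than circles, and the order of the cost is exact for both.*

Statement (A) is essentially classical, going back to Carlini's estimate of the coefficients [4]. To our knowledge (B)–(E) are new, as is the inequality of Sec. IV on which (C) rests. The earlier ideas that enter the proofs are credited where they are used.

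## II. Kepler

We first describe the motion at complex times. A closely related fact, the Stieltjes character of Bessel's series for Kepler's equation, was proved by Borghi [5].

Put $w=e^{it}$, $x=e^{iE}$, $u=e^{i\theta}$. Since $\varepsilon=2\beta/(1+\beta^2)$,

$$w=x\,e^{-\varepsilon(x-1/x)/2},\qquad z=\frac{(x-\beta)^2}{(1+\beta^2)x},\qquad u=\frac{x-\beta}{1-\beta x}.\tag{4}$$

Write $E=\varphi+i\eta$ and consider the connected region

$$0<\varphi<\pi,\qquad \varepsilon\cosh\eta<\varphi/\sin\varphi .$$

In it $\operatorname{Re}t=\varphi-\varepsilon\sin\varphi\cosh\eta$ lies in $(0,\pi)$. Moreover $\operatorname{Re}(dt/dE)=1-\varepsilon\cos\varphi\cosh\eta>0$, because $\varphi\cot\varphi<1$. On the boundary $\operatorname{Re}t$ equals $0$ or $\pi$. At infinity $\varphi\to\pi$, and $\operatorname{Im}t=\eta-\varepsilon\cos\varphi\sinh\eta$ diverges. Hence $E\mapsto t$ is a proper local homeomorphism onto the strip $0<\operatorname{Re}t<\pi$, and so it is a conformal bijection.

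The side $\varphi=0$ corresponds to $w\in[\rho,1/\rho]$, and the side $\varphi=\pi$ to $w<0$. By reflection, *$x(w)$ is analytic in the plane cut along $[0,\rho]$ and $[1/\rho,\infty)$, and it maps the upper half plane into itself.* Functions with the latter property are called Pick functions; $u$ is one of them.

The branch points $w=\rho^{\pm1}$ correspond to $x=\beta^{\pm1}$ and are of square root type. By (1), $x\to0$ as $w\to0$ and $x\to\infty$ as $w\to\infty$, with $|x|^{\pm1}\le C(1+|\log w|)$.

On the upper edges of the cuts $x=re^{i\varphi}$ satisfies $\varepsilon(r+1/r)/2=\varphi/\sin\varphi$. Here $r<\beta$ on the inner cut and $r>1/\beta$ on the outer one. Therefore

$$\operatorname{Im}z=\frac{(r-\beta^2/r)\sin\varphi}{1+\beta^2},\qquad u=r\,\frac{(1+\beta^2)(\cos\varphi-\varphi/\sin\varphi)+i(1-\beta^2)\sin\varphi}{|1-\beta x|^2}.\tag{5}$$

*Proof of (A).* Let $z=\sum z_kw^k$. Moving the contour onto the cuts gives, for $k\ge1$,

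$$z_{-k}=-\frac1\pi\int_0^\rho s^{k-1}\operatorname{Im}z(s+i0)\,ds,\qquad z_k=\frac1\pi\int_{1/\rho}^\infty s^{-k-1}\operatorname{Im}z(s+i0)\,ds .$$

By (5) each integrand has a strict, constant sign, so $|z_{\pm k}|^{1/k}\to\rho$. Truncation gives the upper bound. Conversely, averaging $(Z-z)e^{-ikt}$ over time shows that every $k$ with $|z_k|>\delta$ must be one of the $\lambda_j$. ∎

For the longitudes the natural object is $g=u^2=e^{2i\theta}$. By (5), $\pi/2<\arg u<\pi$ on the upper edges of both cuts. On the inner cut $\varphi\asymp(\rho-s)^{1/2}$ near $s=\rho$, and $r\asymp1/\log(1/s)$ near $s=0$. Hence

$$-\operatorname{Im}g(s+i0)\ge c\,s(\rho-s)^{3/2},\qquad |g(s+i0)|\le1\qquad(0<s<\rho).\tag{6}$$

Now set

$$g=BG,\qquad B(w)=\frac{w-\rho}{1-\rho w}.\tag{7}$$

The factor $B$ absorbs the zero of $g$ at $\rho$ and its pole-like growth at $1/\rho$, so $G$ is bounded. In the upper half plane $\arg G=2\arg u-\arg B$ is bounded and harmonic. Its boundary value is $0$ on $(\rho,1/\rho)$, is $\pi$ on the negative axis, and lies strictly between these on the cuts. Thus *$G$ is a bounded Pick function.* It also satisfies $G(1/w)=1/G(w)$ and $G(\pm1)=\pm1$.

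## III. Zolotarev

We prove (B) by rational approximation of $G$. The approximation step is Gonchar's method for Markov functions [6], with Zolotarev's interpolation points as in [7].

*The construction.* Put $y=(w-1)/(w+1)$, $v=y^2$ and $v_0=(1-\rho)^2/(1+\rho)^2$. Then $(G-1)/(G+1)$ is an odd Pick function of $y$. Off the images of the cuts its only pole is the simple one at $y=\infty$, since $G$ is strictly increasing on the negative axis. Its Nevanlinna representation is therefore

$$\frac{G-1}{G+1}=y\,(\kappa+h(v)),\qquad h(v)=\int_{v_0}^1\frac{d\tau(s)}{s-v},\tag{8}$$

with $\kappa>0$ and $\tau$ a finite positive measure of infinite support.

The map $w\mapsto v$ sends the cut disk conformally onto the complement of $(-\infty,0]\cup[v_0,1]$. By Zolotarev's bound ([8], transported by a Möbius map) there are real polynomials $\zeta_1,\zeta_2$ of degree $m$, with $\zeta_1$ having only negative zeros, such that $\zeta=\zeta_1/\zeta_2$ obeys

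$$\sup_{v\le0}|\zeta|\le4e^{-m\mu}\inf_{[v_0,1]}|\zeta| .$$

Apply the $m$-point Gauss rule of the measure $d\tau/\zeta_1^2$ to the function $\zeta_1(s)^2/(s-v)$. The result is $h_m(v)=\sum\alpha_i/(s_i-v)$, with $\alpha_i>0$ and $s_i\in[v_0,1]$. Let $q(v)=\prod(s_i-v)$ be the corresponding orthogonal polynomial. The rule is exact for $(\zeta_1(s)^2-\zeta_1(v)^2)/(s-v)$, so the error formula for the Cauchy kernel gives

$$h(v)-h_m(v)=\frac{\zeta_1(v)^2}{q(v)^2}\int\frac{q(s)^2}{\zeta_1(s)^2}\,\frac{d\tau(s)}{s-v}.$$

For $v\le0$, orthogonality says that $q$ minimizes the right side among all polynomials of degree at most $m$. Replacing $q$ by $\zeta_2$ we find

$$0\le h-h_m\le16e^{-2m\mu}h\qquad(v\le0).\tag{9}$$

For real $t$ one has $y=i\tan(t/2)$ and $v\le0$. Consider

$$Z=(e^{it/2}-\rho e^{-it/2})\,\cos^{2m+1}(t/2)\,q(v)\,\bigl[1+y(\kappa+h_m(v))\bigr].$$

This is a trigonometric polynomial with frequencies $-m-1,\dots,m+1$. It never vanishes; at $t=\pi$ this is because $\kappa>0$.

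For $|t|<\pi$ its first factor has argument $\frac12\arg B$. By (8), the last factor would have argument $\frac12\arg G$ if $h_m$ were replaced by $h$. Multiplying the argument of an arctangent by a factor $k>0$ changes its value by at most $\frac12|\log k|$. So (9) shows that, for large $m$, these $2m+3$ circles save the longitude within $16e^{-2m\mu}$.

*Optimality.* Let $n$ consecutive circles save the longitude within $\delta<1$. Write $Z=w^ap(w)$ with $p(0)\ne0$ and $d=\deg p\le n-1$, and let $p$ have $j$ zeros in the unit disk. The winding number of $Z$ is $a+j=1$. Hence on the unit circle

$$R:=Z/\bar Z=w^k\,p/p^*,\qquad p^*(w)=w^d\,\overline{p(1/\bar w)},\qquad k=d+2-2j,$$

and $|R-g|=|1/R-1/g|\le2\delta$.

If $k\le0$, take $(\tilde R,\tilde g)=(R,g)$. If $k>0$, take $(\tilde R,\tilde g)=(1/R,1/g)$. Let $b$ be the Blaschke product formed with the zeros in the disk of $p^*$ in the first case, and of $p$ in the second. Put

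$$\Phi(w)=w^{|k|}\,b(w)\,\overline{b(\bar w)} .$$

This is a Blaschke product of degree $d-2$ or $d+2$, hence at most $n+1$. It is nonnegative on $[0,\rho]$, and $\tilde R\Phi$ is analytic in the closed disk.

Integrate $(\tilde g-\tilde R)(\rho-w)\Phi$ over the unit circle. The term with $\tilde R$ contributes nothing. The other is bounded in the cut disk and can be collapsed onto the cut. In both cases (6) gives

$$\delta\ge c\int_0^\rho s(\rho-s)^{5/2}\,\Phi(s)\,ds .\tag{10}$$

Let $\chi$ be the Green equilibrium probability measure of $[0,\rho]$ in the disk. Its density is proportional to $[s(\rho-s)(1-\rho s)]^{-1/2}$, and its Green potential is at most $\mu$ everywhere. Thus $\int\log\Phi\,d\chi\ge-(n+1)\mu$. Jensen's inequality with respect to $\chi$ turns (10) into $\delta\ge ce^{-n\mu}$. This proves (B). ∎

## IV. Descartes and Hurwitz

The last argument counted poles. It fails for arbitrary velocities, because a few circles can then produce a rational function of enormous degree. We need a bound that depends only on the number of terms, like Descartes' rule of signs or the Turán–Nazarov inequality [9].

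Let $\|\cdot\|$ be the normalized $L^2$ norm on the unit circle. Consider a function

$$f(w)=a+\int_0^\rho\frac{w}{w+s}\,d\tau_1(s)+\int_0^\rho\frac{w}{1+sw}\,d\tau_2(s),\tag{11}$$

where $a>0$, the $\tau_j$ are finite positive measures, and $\tau_1$ has a density bounded away from zero on some interval.

**Proposition.** *If the Laurent polynomials $P,Q$ have altogether at most $M$ nonzero coefficients, then each coefficient has modulus at most*

$$C^M\,\|Q+fP\| .\tag{12}$$

*The constant $C$ depends only on $f$, and not on the exponents.*

Set $f_{2l}=w^l$ and $f_{2l+1}=w^lf$ for $l\in\mathbb Z$. We prove (12) for neighboring indices, and then use total positivity to show that spreading the indices is of no help.

*(i) Neighboring indices.* Let $F=\sum_{|i-k|<M}c_if_i$ and $\gamma=\max|c_i|$. After multiplication by a power of $w$ we have $F=Q+fP$, with polynomials of degree at most $M$. Residues give

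$$\frac1{2\pi i}\oint F(w)\,\overline{P(\bar w)}\,dw=-\int s\,|P(-s)|^2\,d\tau_1(s).$$

For polynomials of degree at most $M$, the norms on a fixed interval and on the circle differ by a factor at most $C^M$. Hence $\|P\|\le C^M\|F\|$. Since $Q=F-fP$, also $\gamma\le C^M\|F\|$.

On the annulus $\sqrt\rho\le|w|\le1/\sqrt\rho$ we have $|F|\le C^M\gamma$. Let $A$ be the arc $\{e^{it}:\cos^2(t/2)\ge\rho\}$. The two constants theorem, applied in the annulus minus $A$, gives $\sup_A|F|\ge C^{-M}\gamma$. Since $|F'|\le C^M\gamma$ on $A$, we obtain

$$\|F\|_{L^2(A)}\ge C_1^{-M}\gamma\tag{13}$$

for a constant $C_1$ depending only on $f$.

*(ii) Total positivity.* Replace each $\tau_j$ in (11) by its Gauss rule with at most $m$ nodes. We get a rational function $\tilde f$ with $|f-\tilde f|\le C_2\rho^{2m}$ on the circle, of the form

$$\tilde f=\frac qp=a'+bw+\sum\frac{\alpha_iw}{w+s_i},\qquad a',\alpha_i,s_i>0,\quad b\ge0 .\tag{14}$$

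The reduced denominator $p$ is proportional to a product of at most $2m$ factors $w+s_i$. Normalize it by $p(1)=1$. Since $|e^{it}+s|\ge(1+s)|\cos(t/2)|$,

$$|p|\le1\ \text{ on the circle},\qquad |p|\ge\rho^m\ \text{ on }A.\tag{15}$$

Let $V_{2l}=w^lp$ and $V_{2l+1}=w^lq$. *The matrix whose rows are the coefficient sequences of the $V_i$ has all its minors nonnegative.* This is the total nonnegativity of the Hurwitz matrix, due to Asner and Kemperman [10].

We recall the reason. Write $q=a'p+wq_1$. Either $q_1=0$ and $p$ is constant, a trivial case, or $p/q_1$ is again of the form (14) with a smaller sum of degrees. In the second case, start from the rows $\dots,q_1,p,wq_1,wp,\dots$ and add to each $w^{l+1}q_1$ its predecessor multiplied by $a'$. This produces our rows and preserves the nonnegativity of all minors.

*(iii) Comparison.* Let $d$ be the minimum over $k$ of the distance from $V_k$ to the span of the $V_i$ with $0<|i-k|<M$. We claim that, if $d>0$, then

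$$\Bigl\|\sum_{i\in I}c_iV_i\Bigr\|\ge d\,\max_{i\in I}|c_i|\qquad\text{whenever }|I|\le M .\tag{16}$$

This is a form of the comparison theorem of Smith and Pinkus for Descartes systems [11]. We prove it by induction on $|I|$, so we may assume that any $|I|-1$ of the $V_i$ are independent.

Fix $k\in I$. We must show that $V_k$ has distance at least $d$ from the span of the other $V_i$, $i\in I$. This is clear if $I$ is an interval of integers. Otherwise some $j\notin I$ lies between $k$ and some $i\in I$. Let $J=I\setminus\{k,i\}$, and denote by a prime the component orthogonal to all the $V_l$ with $l\in J$. By induction $V_i'$ and $V_j'$ are nonzero.

The Gram matrix $\Gamma$ of the $V$'s has nonnegative minors, by the Cauchy–Binet formula. Let $\Delta_{rs}$ be its minor with rows $J\cup\{r\}$ and columns $J\cup\{s\}$, in their natural order. Then $\Delta_{rs}=\det\Gamma_J\,|\langle V_r',V_s'\rangle|$, with $\det\Gamma_J>0$.

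By Sylvester's identity, $\Delta_{kj}\Delta_{ji}-\Delta_{ki}\Delta_{jj}$ equals $\det\Gamma_J$ times the minor with rows $J\cup\{k,j\}$ and columns $J\cup\{j,i\}$. It is therefore nonnegative. Together with the Schwarz inequality this gives

$$\frac{|\langle V_k',V_i'\rangle|}{\|V_i'\|}\le\frac{|\langle V_k',V_j'\rangle|}{\|V_j'\|}.$$

So replacing $i$ by $j$ does not increase the distance from $V_k$ to the span of the others. It decreases $\sum_{l\in I}|l-k|$, and after finitely many steps $I$ becomes an interval. This proves (16).

*(iv) Conclusion.* Choose $m\le CM$ so that $8MC_2\rho^m\le C_1^{-M}$. By (13) and (15),

$$d\ge\rho^m\bigl(C_1^{-M}-2MC_2\rho^{2m}\bigr)\ge\tfrac12\rho^mC_1^{-M}.$$

Now let $P,Q$ be arbitrary as in the Proposition, with largest coefficient of modulus $\gamma$. By (16) and (15),

$$d\gamma\le\|p\,(Q+\tilde fP)\|\le\|Q+fP\|+MC_2\rho^{2m}\gamma .$$

The last term is at most $\frac18\rho^mC_1^{-M}\gamma$. Hence $\|Q+fP\|\ge\frac14\rho^mC_1^{-M}\gamma$, which is (12). ∎

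*Proof of (C).* By Sec. II, $f(w)=-G(-w)$ is a bounded Pick function, positive on $(0,\infty)$, and real analytic on $(-1/\rho,-\rho)$. Its Nevanlinna representation therefore has the form (11). Here $a=\beta^2/\rho$, and $\tau_1$ has the continuous positive density $\operatorname{Im}G(s+i0)/(\pi s)$.

Let (2), with distinct velocities, save the longitude within $\delta$, and let $\gamma=|c_1|=\max|c_j|$. Then $|Z-g\bar Z|\le2n\gamma\delta$.

Collect the terms of $Z$ whose velocities are congruent to $\lambda_1$ modulo $1$ into $e^{i\lambda_1t}Q(w)$. Do the same for $\bar Z$, obtaining $e^{i\lambda_1t}P(w)$. Since $g$ is $2\pi$-periodic, different classes modulo $1$ are orthogonal in time average. Thus $\|Q-gP\|\le2n\gamma\delta$, and by (7)

$$\|(1-\rho w)Q-G\,(w-\rho)P\|\le4n\gamma\delta .$$

The two Laurent polynomials here have at most $2n$ terms each. The first has norm at least $(1-\rho)\gamma$, hence a coefficient of modulus at least $(1-\rho)\gamma/\sqrt{2n}$. Change $w$ into $-w$ and apply (12) with $M=4n$. We obtain $\delta\ge C^{-n}$. ∎

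## V. Kempe and Gauss

That sticks can perform algebra is Kempe's discovery; see [12] for a complete modern treatment. We need a version that counts the parts and keeps the motion regular.

*Suppose that a mechanism has joints at $a_1(t),a_2(t),\dots$, and that $y(t)\in\mathbb C^m$ is a continuous periodic solution of $m$ equations $\Psi(y,a)=0$. Suppose that $\Psi$ is computed from $y$, $a$ and constants by $s$ additions, multiplications and conjugations, and that the real Jacobian $\partial\Psi/\partial y$ is always invertible. Then adding $O(m+s)$ joints and sticks gives a mechanism with joints at the $y_i(t)$.*

Call *dyad* a new joint tied by two sticks to two earlier joints and never aligned with them. It is locally an analytic function of those joints. We realize each operation by a bounded number of dyads and fixed points, using the fact that all the motions involved are bounded.

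*Sylvester's pantograph.* Let $a\ne b$ at all times, and let $\lambda$ be a nonreal constant. Tie $o$ to $a$ and $b$ by sticks of a large length $r$. The points

$$p=a+\lambda(o-a),\qquad p'=o+\lambda(b-o)$$

are dyads on $a,o$ and on $o,b$. The point $p+p'-o=(1-\lambda)a+\lambda b$ is at constant distances from $p$ and $p'$. It is not aligned with them, because the ratio of its two sticks is

$$\frac{\lambda}{\lambda-1}\,\frac{b-o}{o-a},$$

which tends to the nonreal number $\lambda/(1-\lambda)$ as $r\to\infty$. So it is a dyad too.

Taking for $b$ a far fixed point $K$ gives the maps $a\mapsto\alpha a+(1-\alpha)K$ with $\alpha$ nonreal. Any invertible affine map is a composition of two of these: factor its multiplier into two nonreal numbers and choose $K_1$ far away, which forces $K_2$ to be far from the first output. The sum $a+b$ is obtained, up to a translation, by applying the pantograph to $a/(1-\lambda)+K$ and $b/\lambda$ with $K$ large.

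*Peaucellier's inversor.* Let $a\ne0$ at all times. For large $r$, the two points at distance $r$ from $0$ and $\sqrt{r^2+1}$ from $a$ are dyads. The reflection of $a$ in the line joining them is a further dyad, and it equals $-1/\bar a$. We thus have $J(a)=1/\bar a$, and then

$$\frac1a=1-J\bigl(J(a-1)+1\bigr),\qquad \bar a=J(1/a),\qquad a^2-a=\Bigl(\frac1{a-1}-\frac1a\Bigr)^{-1}.$$

A preliminary translation making $|a|$ large avoids all the exceptional values. Products follow from $4ab=(a+b)^2-(a-b)^2$.

Now introduce the $y_i$ as free joints and build joints at the $\Psi_i(y,a)$. Tie each of the latter to the fixed points $1$ and $i$ by sticks of length $1$. The identities above hold in a neighborhood of the actual motion. So an infinitesimal displacement with the driven joints at rest has $da=0$ and $d\Psi=0$. Then $dy=0$, and all the dyads are at rest. The mechanism is regular, and the statement is proved. ∎

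The only transcendental operation in Kepler's equation is a logarithm. We compute it by Gauss' arithmetic–geometric mean, as in the algorithms of Salamin and Brent [13].

For $\operatorname{Re}s>0$ the functions

$$\Theta_3(s)=\Bigl(\sum_{k\in\mathbb Z}e^{-sk^2}\Bigr)^2,\qquad\Theta_2(s)=\Bigl(\sum_{k\in\mathbb Z}e^{-s(k+1/2)^2}\Bigr)^2$$

do not vanish, and they satisfy

$$\Theta_3(s/2)=\Theta_3(s)+\Theta_2(s),\qquad\Theta_2(s/2)^2=4\Theta_3(s)\Theta_2(s).$$

As $\operatorname{Re}s\to\infty$, both $\Theta_3$ and $e^{s/2}\Theta_2/4$ are $1+O(e^{-\operatorname{Re}s})$. Jacobi's transformation reads $\Theta_3(s)=(\pi/s)\,\Theta_3(\pi^2/s)$.

Let $\ell$ be large and let $y$ range over the domain $|\log y|<2$. There is a holomorphic function $s(y)=2\ell-2\log y+O(e^{-2\ell})$ such that $\Theta_2(s)/\Theta_3(s)=4e^{-\ell}y$. The functions

$$a_j=\Theta_3(s/2^j)/\Theta_3(s),\qquad b_j=\Theta_2(s/2^j)/\Theta_3(s)$$

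are holomorphic and nonzero, and they solve

$$a_0=1,\qquad b_0=4e^{-\ell}y,\qquad a_{j+1}=a_j+b_j,\qquad b_{j+1}^2=4a_jb_j .\tag{17}$$

Take $m$ with $\ell^2\le2^m<2\ell^2$. Then $\operatorname{Re}(2^m/s)\ge\ell/3$, and Jacobi's transformation gives

$$\Lambda(y):=\ell-2^{m-1}\pi/a_m=\log y+O(\ell e^{-2\ell}).\tag{18}$$

*Proof of (D).* For real $t$ we have $x/w=e^{i\varepsilon\sin E}$, so $x(t)$ is a root of

$$\log(x/w)-\tfrac\varepsilon2(x-1/x)=0 .$$

The derivative there is $(1-\varepsilon\cos E)/x$, of modulus at least $1-\varepsilon$. Replace $\log$ by $\Lambda$. By (18) and Rouché's theorem, in a disk of fixed radius about $x(t)$ the new equation has exactly one root $\tilde x(t)$. This root is simple, continuous and periodic, and $|\tilde x-x|\le Ce^{-\ell}$.

Take as unknowns $\tilde x$, $1/\tilde x$, $\Lambda$ and the $a_j,b_j$, with $y=\tilde x\bar w$. They satisfy $O(m)$ polynomial equations, each requiring $O(1)$ operations. The Jacobian is invertible because $b_j\ne0$, $a_m\ne0$, $\tilde x\ne0$ and the root is simple.

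Starting from the single crank $w$, we can therefore build a mechanism of size $O(\log\ell)$ with a joint at

$$Z=\frac{\tilde x-2\beta+\beta^2/\tilde x}{1+\beta^2}.$$

By (4), $|Z-z|\le Ce^{-\ell}$. It remains to choose $\ell=L+\log C$. ∎

## VI. Newton

In Lemma 28 of the *Principia* [14] Newton argues that the position on the ellipse cannot be found algebraically from the time, by following the area through infinitely many turns. Statement (E) is a quantitative assertion of the same kind. Its analytic step is akin to the estimates of Coman and Poletsky for polynomials on the exponential curve [15].

*Proof of (E).* Let a mechanism save the longitude within $\delta$. By Sec. V, a bounded number of further parts produce $U=Z/|Z|$, and then a free joint at

$$X=\frac{\operatorname{Re}U+\varepsilon}{1+\varepsilon\operatorname{Re}U}.$$

Since $\cos E=(\cos\theta+\varepsilon)/(1+\varepsilon\cos\theta)$, we have $|X-\cos E|\le C\delta$. Let $N$ be the size of the enlarged mechanism.

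By regularity the motion is analytic in $t$. At $t=0$ we can select a square system of at most $2N$ constraints with invertible Jacobian. They are quadratic equations in the coordinates, which we now allow to be complex.

The coordinates of the driven joints are Laurent polynomials in $w$ with exponents of modulus at most $2^N$. Together with $w$ they describe a curve of degree at most $2^{N+1}$. By Bézout's inequality [16], the motion near $t=0$ lies on an algebraic curve of degree at most $2^{N+1}4^N$. Project this curve onto the variables $X,w$. We obtain a nontrivial relation

$$\sum_{b=0}^DP_b(X)\,w^b=0,\qquad\deg P_b\le D,\qquad D=\max(2^{3N+1},D_0),\tag{19}$$

valid for all $t$ by analyticity. Here $D_0$ is a large constant depending on $\varepsilon$.

Let $[P_b]$ denote the largest modulus of a coefficient of $P_b$, and normalize by $\max_b[P_b]=1$. The entire periodic function

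$$F(E)=\sum_bP_b(\cos E)\,e^{ib(E-\varepsilon\sin E)}$$

then satisfies $|F|\le C^D\delta$ on the real axis. We show that it is not small at a suitable complex point.

For $E=\pi-i\eta$ with $\eta\ge0$, put $y=\cosh\eta$. Then $\cos E=-y$ and $w=-e^{s(y)}$, where $s(y)=\eta+\varepsilon\sinh\eta$ and $ds/dy\ge\varepsilon$. Consider the quantities $T_b(y)=[P_b]e^{bs(y)}$ that are not identically zero.

For $b\ne b'$, the inequality $|\log(T_b/T_{b'})|\le D^2$ holds only on an interval of $y$ of length at most $2D^2/\varepsilon$. There are fewer than $(D+1)^2$ pairs. Hence $[1,D^5]$ contains an interval of length $1$ on which a single $T_b$ exceeds all the others by the factor $e^{D^2}$. By the normalization, this $T_b$ is at least $1$.

At some point $y$ of this interval, $|P_b(-y)|\ge(CD^5)^{-D}[P_b]$, as follows by rescaling the interval to $[0,1]$. For the other indices, $|P_{b'}(-y)|\le(D+1)D^{5D}[P_{b'}]$. At the corresponding $\eta$, therefore,

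$$|F(\pi-i\eta)|\ge(CD^5)^{-D}-(D+1)^2D^{5D}e^{-D^2}\ge e^{-D^2}.$$

On the line $\operatorname{Im}E=-2\eta$ we have $|\cos E|,|\sin E|\le2D^{10}$, so $|F|\le e^{CD^{11}}$ there. The three lines theorem now gives

$$e^{-2D^2}\le C^D\,\delta\,e^{CD^{11}} .$$

Thus $L\le CD^{11}$. By (19), $N\ge c\log L$ for small $\delta$, with $c$ absolute. ∎

## VII. Modern times

The two observations of [1] from which we started now have a quantitative form.

The first concerns longitudes and distances. Giving up the distances saves more than half of the circles, since $1/\mu<1/\sigma$. For elongated orbits the saving is much larger: as $\varepsilon\to1$, formula (3) gives

$$\frac2\sigma\sim\frac{6}{(1-\varepsilon^2)^{3/2}},\qquad\frac1\mu\sim\frac3{\pi^2}\log\frac1{1-\varepsilon}.$$

At fixed eccentricity, however, (C) shows that no choice of velocities can gain more than a constant factor.

The second concerns the economy of Ptolemy's method. With circles, doubling the number of correct digits requires about twice as many parts. In the mechanism of Sec. V it requires a bounded number of additional sticks, and by (E) this rate cannot be improved in order. The count concerns parts only: the lengths, like the radii of the epicycles, are treated as exact real numbers, and no claim is made about sensitivity to errors in them.

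Two questions remain open. We have not determined whether the constant $1/\mu$ of (B) is still optimal for arbitrary velocities; (C) gives the order only. And the construction of Sec. V depends on the closed form of the two body problem, so it does not extend as it stands to the motions of Kolmogorov's theorem.
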